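\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\mb}[1]{\boldsymbol{#1}}
\newcommand{\tH}{\mathsf{H}}
\newcommand{\tT}{\mathsf{T}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{The Critical Step Size of Iteratively Reweighted Least Squares for $\ell_1$ and $\ell_{2,1}$ Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iteratively reweighted least squares (IRLS) is among the oldest methods for sparse signal reconstruction. Its damped form, with step size $h\in(0,1)$, is also known as the discrete Physarum dynamics. Straszak and Vishnoi bounded the number of iterations for step sizes that are inversely proportional to the squared dimension and the squared largest subdeterminant of the dictionary, and suggested that a constant step size should suffice. For plain IRLS, where $h=1$, no bound was known. In this work we answer both questions by studying the iteration on the row-norm variables of the compact formulation of $\ell_{2,1}$ minimization. Let $L$ be the sparsity of a minimizer and $K$ the number of atoms. We prove that every $h\le\epsilon^2/(33L)$ gives relative accuracy $\epsilon$ after $O(\log K/(h\epsilon))$ iterations, for every dictionary and any number of measurement vectors. Conversely, we construct shortest path problems of size polynomial in $L$ on which a factor of two is not reached for $\exp(\Omega(hL/\log(2+hL)))$ iterations. Hence constant step sizes take exponential time in $L/\log L$, and the critical step size is $1/L$ up to logarithmic factors. On the same problems, plain IRLS needs $2^{2^{\Omega(L)}}$ iterations. The lower bounds hold from the least squares initialization and for totally unimodular dictionaries with the null space property.
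\end{abstract}

\begin{IEEEkeywords}
Iteratively Reweighted Least Squares, Mixed-Norm Minimization, Physarum Dynamics, Iteration Complexity
\end{IEEEkeywords}

\section{Introduction}

Minimizing the $\ell_1$ norm under linear constraints, or basis pursuit \cite{chen}, is the standard convex approach to sparse signal reconstruction. For Multiple Measurement Vectors (MMVs) with a common support, its place is taken by the $\ell_{2,1}$ mixed norm \cite{malioutov}. A particularly simple solver for both problems is Iteratively Reweighted Least Squares (IRLS). It computes a weighted minimum norm solution and uses the magnitudes of that solution as the next weights. In signal processing it is a member of the FOCUSS family \cite{focuss,rao,cotter}. Closely related iterations are used in Chebyshev approximation \cite{lawson,rice} and in experimental design \cite{yu}.

The classical guarantees for plain IRLS are local \cite{osborne}, and global rates have been obtained by changing the method. One line of work smooths the weights \cite{ddfg,beck,aravkin}. There, K\"ummerle, Mayrink Verdun and St\"oger \cite{kms} proved a global linear rate under the Null Space Property (NSP). Other authors replace the weight update by a different multiplicative rule \cite{ene,bonifaci}. These results leave the complexity of the original iteration open.

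A further modification is damping, in which the weights move only a fraction $h$ of the way towards their new values. Straszak and Vishnoi \cite{sv} showed that damped IRLS is the Euler discretization of the Physarum dynamics, a model of how a slime mold finds shortest paths \cite{tero,bmv}. Iteration bounds are known for shortest paths \cite{becchetti}, for network flows \cite{svflow} and for general basis pursuit \cite{sv}. All of them require a very small step. For $K$ atoms and relative accuracy $\epsilon$, the condition in \cite{sv} is $h\le\epsilon/(40K^2\Delta^2)$, where $\Delta$ is the largest absolute subdeterminant of the dictionary. This number can be exponential in the input size. On the basis of experiments, it was suggested in \cite{sv} that the iteration bound should persist for a small constant $h$ that does not depend on the data.

In this paper we determine, up to logarithmic factors, how large the step size may be. Our starting point is the compact formulation of Steffens, Pesavento and Pfetsch \cite{sparrow}. They eliminate the signal matrix from the $\ell_{2,1}$ problem and obtain a convex problem in one nonnegative variable per row. Damped IRLS is a multiplicative update of exactly these variables. The two terms of the compact objective satisfy an inequality that the update preserves, and this inequality underlies both our upper and our lower bounds. The relevant parameter turns out to be the sparsity $L$ of a minimizer, and not the conditioning of the dictionary.

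Our contributions are as follows:
\begin{itemize}
\item We prove that $h\le\epsilon^2/(33L)$ suffices for every dictionary, also for complex MMV data. This gives $O(L\epsilon^{-3}\log K)$ iterations, with no dependence on $\Delta$.
\item We refute the suggestion that a constant step size suffices. Every step size of larger order than $(\log L\log\log L)/L$ leads to a superpolynomial number of iterations, already for shortest paths in planar graphs.
\item We prove that plain IRLS can need a doubly exponential number of iterations to come within a factor of two of the optimum.
\item We show that the lower bounds survive the NSP and the least squares initialization. In a version with edge lengths, they also survive a random initialization.
\end{itemize}

Section~\ref{sec:model} states the problem and the algorithm, and Section~\ref{sec:compact} collects what we need from the compact formulation. Small step sizes are treated in Section~\ref{sec:small} and large step sizes in Section~\ref{sec:large}. Section~\ref{sec:related} compares the results with earlier work, and Section~\ref{sec:concl} concludes.

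\textbf{Notation:} Matrices and vectors are set in boldface, and $(\cdot)^\tT$ and $(\cdot)^\tH$ are the transpose and the conjugate transpose. The rows of $\mb X$ are written $\mb x_k$, and $\|\mb X\|_{2,1}=\sum_k\|\mb x_k\|_2$. For a vector $\mb s$ we put $\mb S=\diag(\mb s)$. Inequalities between vectors and absolute values of vectors are entrywise, and $\mb 1$ is the all-ones vector. A superscript $t$ is an iteration index, and a superscript $+$ marks the value after one iteration.

\section{Signal Model and Reweighted Least Squares}\label{sec:model}

Let the dictionary $\mb A\in\mathbb C^{M\times K}$ have full row rank, and let $\mb Y\in\mathbb C^{M\times N}$ be a nonzero matrix of $N$ measurement vectors. We consider
\begin{equation}\label{eq:bp}
F^\star=\min_{\mb X}\ \|\mb X\|_{2,1}\quad\text{s.t.}\quad \mb A\mb X=\mb Y .
\end{equation}
Fix a minimizer $\mb X^\star$ and let $L$ be its number of nonzero rows. For real data and $N=1$, problem \eqref{eq:bp} is basis pursuit. In that case we write $\mb x,\mb y$ for $\mb X,\mb Y$, and a minimizer with $L\le M$ exists.

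For weights $\mb s\ge\mb 0$ such that $\mb A\mb S\mb A^\tH$ is invertible, define
\begin{equation}\label{eq:GX}
\mb G(\mb s)=\mb A^\tH(\mb A\mb S\mb A^\tH)^{-1}\mb Y,\qquad \mb X(\mb s)=\mb S\,\mb G(\mb s).
\end{equation}
The matrix $\mb X(\mb s)$ is feasible for \eqref{eq:bp}. Starting from $\mb s^0>\mb 0$, IRLS with step size $h\in(0,1]$ computes $\mb G^t=\mb G(\mb s^t)$, $\mb X^t=\mb X(\mb s^t)$ and
\begin{equation}\label{eq:iter}
s_k^{t+1}=(1-h)s_k^t+h\|\mb x_k^t\|_2=s_k^t\big(1-h+h\|\mb g_k^t\|_2\big).
\end{equation}
Plain IRLS is the case $h=1$. If $\mb s^0$ is a multiple of $\mb 1$, then $\mb X^0$ is the least squares solution. For $h<1$ all weights remain positive. For $h=1$ we only use instances on which $\mb A\mb S^t\mb A^\tH$ remains invertible. Arithmetic is exact throughout.

\section{The Compact Formulation}\label{sec:compact}

Writing each row-norm as a minimum of quadratic functions and eliminating $\mb X$, as in \cite{sparrow}, turns \eqref{eq:bp} into
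\begin{equation}\label{eq:compact}
F^\star=\inf_{\mb s>\mb 0}\ \tfrac12\big(\phi(\mb s)+\sigma(\mb s)\big),
\end{equation}
where
\[
\phi(\mb s)=\tr\big((\mb A\mb S\mb A^\tH)^{-1}\mb Y\mb Y^\tH\big),\qquad \sigma(\mb s)=\tr(\mb S).
\]
This is the noise-free form of the formulation in \cite{sparrow}. For $N=1$ it is also familiar from optimal design \cite{elfving} and from the Physarum literature \cite{bonifaci}. Since $\partial\phi/\partial s_k=-\|\mb g_k\|_2^2$, the update \eqref{eq:iter} raises exactly those weights in which the compact objective decreases.

We call $\mb s$ \emph{admissible} if $\phi(\mb s)\le\sigma(\mb s)$. Every positive vector becomes admissible after multiplication by a large enough constant. We abbreviate $\phi_t=\phi(\mb s^t)$ and $\sigma_t=\sigma(\mb s^t)$, and record the following elementary facts.

\begin{lemma}\label{lem:compact}
Let $\mb s\ge\mb 0$, let $\mb A\mb S\mb A^\tH$ be invertible, and let $\mb G=\mb G(\mb s)$.
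\begin{enumerate}
\item[(a)] Every feasible $\mb X$ satisfies $\phi(\mb s)\le\sum_k\|\mb g_k\|_2\|\mb x_k\|_2$.
\item[(b)] $\|\mb X(\mb s)\|_{2,1}^2\le\phi(\mb s)\sigma(\mb s)$.
\item[(c)] If some feasible $\mb X$ has $\|\mb x_k\|_2\le s_k$ for all $k$, then $\mb s$ is admissible.
\item[(d)] If $\mb s^0$ is admissible, then all $\mb s^t$ are admissible, and
\begin{equation}\label{eq:mono}
F^\star\le\|\mb X^t\|_{2,1}\le\sigma_{t+1}\le\sigma_t .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
For feasible $\mb X$ we have $\tr(\mb G^\tH\mb X)=\phi(\mb s)$, which gives (a). The choice $\mb X=\mb X(\mb s)$ shows that
\[
\phi(\mb s)=\sum_k s_k\|\mb g_k\|_2^2 .
\]
Since $\|\mb X(\mb s)\|_{2,1}=\sum_ks_k\|\mb g_k\|_2$, the Cauchy--Schwarz inequality gives (b). Applied to (a), it also gives
\begin{equation}\label{eq:thomson}
\phi(\mb s)\le\sum_{k:\,\mb x_k\ne\mb 0}\|\mb x_k\|_2^2/s_k
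\end{equation}
for every feasible $\mb X$ whose nonzero rows have positive weight. This implies (c).

For (d), let $\mb s^t$ be admissible. Apply \eqref{eq:thomson} to $\mb s^{t+1}$ and $\mb X^t$. By the convexity of $s\mapsto1/s$,
\begin{align*}
\phi_{t+1}&\le(1-h)\phi_t+h\|\mb X^t\|_{2,1}\\
&\le(1-h)\sigma_t+h\|\mb X^t\|_{2,1}=\sigma_{t+1}.
\end{align*}
Thus $\mb s^{t+1}$ is admissible. By (b) we have $\|\mb X^t\|_{2,1}\le\sigma_t$, and $\sigma_{t+1}$ is a convex combination of these two numbers.
\end{IEEEproof}

\section{Small Step Sizes: A Bound Independent of the Dictionary}\label{sec:small}

Our first main result is the following.

\begin{theorem}\label{th:upper}
Let $\epsilon\in(0,1]$ and $0<h\le\epsilon^2/(33L)$. Let $\mb s^0>\mb 0$ be admissible, with smallest entry $s_{\min}$. Then
\[
\|\mb X^t\|_{2,1}\le\sigma_t\le(1+\epsilon)F^\star
\]
for all
\begin{equation}\label{eq:T}
t\ge\frac1{h\epsilon}\Big(12\ln\frac{\sigma_0}{F^\star}+4\ln\frac{\sigma_0}{s_{\min}}\Big).
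\end{equation}
\end{theorem}

The proof is given at the end of this section. For a scaled uniform initialization, all dependence on the data disappears.

\begin{corollary}\label{cor:upper}
Let $\mb s^0=K^{-1/2}\|\mb X(\mb 1)\|_{\mathsf F}\,\mb 1$ and $h=\epsilon^2/(33L)$. Then $\|\mb X^t\|_{2,1}\le(1+\epsilon)F^\star$ for all $t\ge330\,L\,\epsilon^{-3}\ln K$.
\end{corollary}

To see this, note that $\phi(\mb 1)=\|\mb X(\mb 1)\|_{\mathsf F}^2$ and that $\phi$ is homogeneous of degree $-1$. Hence $\phi_0=\sigma_0=\sqrt K\|\mb X(\mb 1)\|_{\mathsf F}$. The least squares solution satisfies $\|\mb X(\mb 1)\|_{\mathsf F}\le\|\mb X^\star\|_{\mathsf F}\le F^\star$. The bracket in \eqref{eq:T} is therefore at most $10\ln K$.

Any upper bound on $L$ may be used in place of $L$. Moreover, the weights depend on the measurements only through $\mb Y\mb Y^\tH$, so that neither the number of iterations nor the cost of a weight update grows with $N$.

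The potential $\sum_k\|\mb x_k^\star\|_2\ln s_k$ is standard in this area \cite{becchetti,sv}. Earlier analyses linearize the logarithm with the help of a uniform bound on $\mb G$, and this is where subdeterminants enter. We avoid such a bound by adding a small uniform term to the coefficients of the potential. A similar uniform term controls the width in the electrical flow algorithm of \cite{ckmst}.

\begin{IEEEproof}[Proof of Theorem \ref{th:upper}]
Let $\mathcal S$ index the $L$ nonzero rows of $\mb X^\star$, and set
\[
\mu_k=\frac{\|\mb x_k^\star\|_2}{F^\star}+\frac{\epsilon}{4L},\qquad \Psi_t=\sum_{k\in\mathcal S}\mu_k\ln s_k^t .
\]
Then $\sum_{k\in\mathcal S}\mu_k=1+\epsilon/4$. By \eqref{eq:mono}, it suffices to show that any integer $T$ with $\sigma_T>(1+\epsilon)F^\star$ is smaller than the right-hand side of \eqref{eq:T}.

Fix such a $T$. For $t<T$ put $\rho_t=\|\mb X^t\|_{2,1}/\sigma_t\in(0,1]$. Parts (a) and (b) of Lemma~\ref{lem:compact} give
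\[
\sum_{k\in\mathcal S}\mu_k\|\mb g_k^t\|_2\ge\frac{\phi_t}{F^\star}\ge\frac{\rho_t^2\sigma_t}{F^\star}\ge\rho_t^2(1+\epsilon).
\]
We can therefore choose numbers $0\le\gamma_k\le\|\mb g_k^t\|_2$ with
\[
\sum_{k\in\mathcal S}\mu_k\gamma_k=\rho_t^2(1+\epsilon)\le2 .
\]
Since $\mu_k\ge\epsilon/(4L)$, they satisfy $\gamma_k\le8L/\epsilon$.

Let $h'=h/(1-h)$. Then $h'\le\epsilon^2/(32L)$, so $h'\gamma_k\le\epsilon/4$. From $u/(1+u)\le\ln(1+u)\le u$ we obtain
\begin{align*}
\ln\big(1-h+h\|\mb g_k^t\|_2\big)&\ge\ln(1+h'\gamma_k)-\ln(1+h')\\
&\ge h'\Big(\frac{\gamma_k}{1+\epsilon/4}-1\Big).
\end{align*}
Multiply by $\mu_k$ and sum over $\mathcal S$. Using $(1+\epsilon)/(1+\epsilon/4)\ge1+3\epsilon/5$ and $1-\rho_t^2\le2(1-\rho_t)$, we find
\begin{align}
\Psi_{t+1}-\Psi_t&\ge h'\Big(\rho_t^2\big(1+\tfrac35\epsilon\big)-1-\tfrac14\epsilon\Big)\nonumber\\
&\ge h'\Big(\tfrac13\epsilon-4(1-\rho_t)\Big).\label{eq:gain}
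\end{align}

It remains to sum over $t$. The identity $\sigma_{t+1}=\sigma_t\big(1-h(1-\rho_t)\big)$ implies
\[
h\sum_{t<T}(1-\rho_t)\le\ln\frac{\sigma_0}{\sigma_T}<\ln\frac{\sigma_0}{F^\star}.
\]
Also $s_k^T\le\sigma_T\le\sigma_0$, so that $\Psi_T-\Psi_0\le\frac54\ln(\sigma_0/s_{\min})$. Summing \eqref{eq:gain} and multiplying by $1-h$ yields
\[
\frac{h\epsilon T}{3}<4\ln\frac{\sigma_0}{F^\star}+\frac54\ln\frac{\sigma_0}{s_{\min}},
\]
which proves the claim.
\end{IEEEproof}

\section{Large Step Sizes: Exponential and Doubly Exponential Lower Bounds}\label{sec:large}

In this section we show that the factor $1/L$ in Theorem~\ref{th:upper} is necessary up to logarithms. All data are real and $N=1$. Appending zero columns to $\mb y$ gives the same bounds for every $N$.

\subsection{The Instances and the Result}

Let $L=2R\ge4$ be even, and set
\begin{equation}\label{eq:par}
\kappa=4L,\quad \Gamma=4(\kappa+1),\quad m=\Gamma^{10},\quad d=m(L-1).
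\end{equation}
Consider the planar multigraph on the vertices $v_0,\dots,v_L$ with two kinds of edges:
\begin{itemize}
\item For $1\le i\le L$, the \emph{rim edge} $i$ joins $v_{i-1}$ to $v_i$ and has length $1$.
\item For $1\le i\le L-1$, the vertex $v_i$ is joined to $v_0$ by $m$ parallel \emph{spokes} and to $v_L$ by another $m$ parallel spokes. Each spoke has length $\kappa$.
\end{itemize}
The task is to send $d$ units of flow from $v_0$ to $v_L$ at minimum cost $\sum_e\ell_e|q_e|$, where $\ell_e$ is the length of the edge $e$ and $q_e$ is its flow.

To put this in the form \eqref{eq:bp}, orient the edges arbitrarily and let $\mb B$ be the incidence matrix without the row of $v_L$. Set $\mb A=\mb B\,\diag(\mb\ell)^{-1}$ and $x_e=\ell_eq_e$, and let $\mb y$ have the entry $d$ at $v_0$ and zeros elsewhere. We call this instance $\mathcal I_L$. It has $M=L$ rows and $K=O(L^{11})$ columns. The rim is the unique shortest path, so the minimizer has exactly $L$ nonzero entries and $F^\star=dL$.

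We write the weights as $s_e=\ell_ew_e$, where $w_e$ is the tube diameter of the Physarum model. Let $a_i$ be the sum of $w_e$ over the spokes between $v_0$ and $v_i$. Let $b_i$ be the corresponding sum between $v_i$ and $v_L$, and let $c_i$ be the diameter of rim edge $i$. We consider all initializations with
\begin{equation}\label{eq:init}
1\le w_e^0\le2\ \ \text{for all }e,\qquad |a_i^0-b_i^0|\le\frac{m}{2\Gamma^4}\ \ \text{for all }i.
\end{equation}

\begin{theorem}\label{th:lower}
Run \eqref{eq:iter} on $\mathcal I_L$ with any $h\in(0,1]$ and any initialization satisfying \eqref{eq:init}. Then $\|\mb x^t\|_1>2F^\star$ for all
\begin{equation}\label{eq:exp}
t\le\frac12\exp\Big(\frac{hL}{1280\ln(1+34hL)}\Big).
\end{equation}
If $h=1$, the same holds for all
\begin{equation}\label{eq:dexp}
t\le2^{2^{L/2-1}} .
\end{equation}
In both ranges, every feasible $\bar{\mb x}$ with $|\bar{\mb x}|\le\mb s^t$ also satisfies $\|\bar{\mb x}\|_1>2F^\star$.
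\end{theorem}

The last statement covers the running average of the iterates, which is the output used in \cite{sv}. Condition \eqref{eq:init} holds for $\mb w^0=\mb 1$. It also holds with probability at least $1-1/\Gamma$ if the $w_e^0$ are independent and uniform on $[1,2]$. Indeed, $a_i^0-b_i^0$ then has mean zero and variance $m/6$. By Chebyshev's inequality, each of the $L-1<\Gamma$ conditions on these differences fails with probability at most $\Gamma^{-2}$.

Together with Theorem~\ref{th:upper}, the bound \eqref{eq:exp} locates the critical step size. With $h=1/(33L)$, a factor of two is reached within $O(L\log K)$ iterations on every instance, by Corollary~\ref{cor:upper}. If instead $hL/(\ln L\ln\ln L)\to\infty$, the exponent in \eqref{eq:exp} is of larger order than $\ln L$. The number of iterations on $\mathcal I_L$ is then superpolynomial in the input size.

The usual assumptions of sparse recovery do not help. Recall that $\mb A$ has the NSP of order $L$ with constant $\varrho$ if $\|\mb z_{\mathcal S}\|_1\le\varrho\|\mb z_{\mathcal S^c}\|_1$ for all $\mb z\in\ker\mb A$ and all index sets with $|\mathcal S|\le L$.

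\begin{corollary}\label{cor:nsp}
For every even $L\ge4$ there is a shortest path instance on a simple unweighted planar graph with $K=O(L^{12})$ edges that has the following properties. The dictionary is totally unimodular and has the NSP of order $L$ with constant less than $1/3$. The minimizer is $L$-sparse. From $\mb s^0=\mb 1$, all conclusions of Theorem~\ref{th:lower} hold.
\end{corollary}

Corollary~\ref{cor:nsp} is proved in the Appendix. The rest of this section proves Theorem~\ref{th:lower}.

The mechanism is as follows. The spokes hold each inner vertex at half the source potential. The inner rim edges therefore see almost no voltage, and their weights decay. Only the outermost rim edges grow. Once such an edge is strong enough to pull its inner endpoint away from the middle potential, the next edge begins to grow. That edge must first recover everything it has lost while waiting. For $h<1$, the loss is proportional to the waiting time, and the delays form a geometric progression. For $h=1$, the loss is quadratic in the waiting time.

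\subsection{One Iteration}

On $\mathcal I_L$, the matrix $\mb A\mb S\mb A^\tT$ is the grounded Laplacian with conductances $w_e/\ell_e$. Thus $\mb\pi=(\mb A\mb S\mb A^\tT)^{-1}\mb y$ is the vector of electrical potentials, with $\pi_L=0$ and $\phi=d\pi_0>0$. For an edge $e$, the number $|g_e|$ is the absolute potential difference divided by $\ell_e$, and
\[
|q_e|=w_e|g_e|,\qquad w_e^+=w_e(1-h+h|g_e|).
\]
Introduce the normalized quantities
\[
\lambda=\frac{\pi_0}{\kappa}=\frac{\phi}{d\kappa},\qquad p_i=\frac{\pi_i}{\pi_0}.
\]
If all spokes have positive weight, the network is connected and the maximum principle gives $0<p_i<1$ for $1\le i\le L-1$. The spokes then keep positive weight in the next iteration. Hence the iteration is well defined for all $t$, also when $h=1$.

The flow that puts one unit on every spoke is feasible. By \eqref{eq:init} and Lemma~\ref{lem:compact}(c), $\mb s^0$ is admissible. Lemma~\ref{lem:compact}(d) gives, for all $t$,
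\begin{equation}\label{eq:apriori}
\phi_t\le\sigma_t\le\sigma_0\le4d\kappa+2L\le5d\kappa,\qquad\text{so }\lambda_t\le5 .
\end{equation}

For $1\le i\le L-1$, we measure how firmly $v_i$ is held at the middle potential by
\begin{equation}\label{eq:U}
U_i=\frac{|a_i-b_i|+\kappa(c_i+c_{i+1})}{a_i+b_i}.
\end{equation}
We also put
\[
D_i=\max\{|p_{i-1}-p_i|,\,|p_i-p_{i+1}|\}\le1
\]
and define the effective step size
\begin{equation}\label{eq:eta}
\eta=\frac{h\lambda}{4(1-h)+h\lambda}\in(0,1].
\end{equation}

\begin{lemma}\label{lem:step}
For $1\le i\le L-1$ we have $|p_i-\frac12|\le U_i$. If $U_i\le\frac12$, then
\[
U_i^+\le U_i\,(1-\eta+\eta\,\Gamma D_i).
\]
\end{lemma}

\begin{IEEEproof}
Drop the index $i$ from $a,b,p,D,U$, and write $C=c_i+c_{i+1}$. The spokes carry the current $\lambda a(1-p)$ into $v_i$ and the current $\lambda bp$ out of it. The absolute currents on the two adjacent rim edges sum to at most $\lambda\kappa CD$. Flow conservation at $v_i$ gives
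\begin{equation}\label{eq:kirch}
|a(1-p)-bp|\le\kappa CD .
\end{equation}
The expression inside the absolute value equals $\frac12(a-b)-(a+b)(p-\frac12)$. Since $D\le1$, the first claim follows.

The update reads
\begin{align*}
a^+&=(1-h)a+h\lambda a(1-p),\\
b^+&=(1-h)b+h\lambda bp,\\
C^+&\le(1-h)C+h\lambda\kappa DC .
\end{align*}
By \eqref{eq:kirch}, $|a^+-b^+|\le(1-h)|a-b|+h\lambda\kappa CD$. The numerator $Q=|a-b|+\kappa C$ of \eqref{eq:U} therefore satisfies
\begin{align*}
Q^+&\le(1-h)Q+h\lambda(\kappa+1)D\,\kappa C\\
&\le Q\big(1-h+\tfrac14h\lambda\Gamma D\big).
\end{align*}
If $U\le\frac12$, then $\min\{a,b\}\ge(a+b)/4$. Consequently
\begin{align*}
a^++b^+&\ge(1-h)(a+b)+h\lambda\min\{a,b\}\\
&\ge(a+b)\big(1-h+\tfrac14h\lambda\big).
\end{align*}
Dividing the two estimates gives the second claim.
\end{IEEEproof}

Next we show that the iterate is poor as long as the central vertex $v_R$ is held. Set $\delta=1/(4\Gamma)$.

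\begin{lemma}\label{lem:stall}
Suppose that $U_R\le\delta$ in some iteration. Then the current iterate $\mb x$, and every feasible $\bar{\mb x}$ with $|\bar{\mb x}|\le\mb s$, have $\ell_1$ norm greater than $2F^\star$. Moreover, $\eta\ge h/80$.
\end{lemma}

\begin{IEEEproof}
By \eqref{eq:apriori}, $a_R+b_R\le\sigma/\kappa\le5d$, and hence $\kappa c_R\le5\delta d$. The electrical flow on rim edge $R$ has absolute value at most $\lambda\kappa c_R\le25\delta d<d/2$. The flow belonging to $\bar{\mb x}$ has absolute value at most $c_R<d/2$ on this edge.

Every other edge leaving $\{v_0,\dots,v_{R-1}\}$ is a spoke. In both cases, more than $d/2$ units of flow thus pass through spokes, at a cost greater than $\kappa d/2=2F^\star$.

Lemma~\ref{lem:compact}(b) and \eqref{eq:apriori} now give
\[
\phi\ge\frac{(\kappa d/2)^2}{5d\kappa}=\frac{d\kappa}{20},
\]
that is, $\lambda\ge1/20$. The right-hand side of \eqref{eq:eta} increases with $\lambda$, so $\eta\ge h/80$.
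\end{IEEEproof}

\subsection{Accumulation of the Delay}

\begin{IEEEproof}[Proof of Theorem \ref{th:lower}]
For $1\le r\le R$ define
\[
u_r=\max\{U_i:\ r\le i\le L-r\},
\]
and put $u_0=\infty$. Then $u_0\ge u_1\ge\dots\ge u_R=U_R$. By Lemma~\ref{lem:stall}, it suffices to show that $u_R^t\le\delta$ in the stated ranges of $t$.

For $r\le i\le L-r$, the first part of Lemma~\ref{lem:step} gives $D_i\le\min\{1,2u_{r-1}\}$. The second part then shows that
\begin{equation}\label{eq:rec}
u_r^+\le u_r\big(1-\eta+\eta\,\Gamma\min\{1,2u_{r-1}\}\big)\quad\text{if }u_r\le\tfrac12 .
\end{equation}
By \eqref{eq:par} and \eqref{eq:init}, the initial values satisfy
\begin{equation}\label{eq:u0}
u_1^0\le\frac{m/(2\Gamma^4)+4\kappa}{2m}\le\frac1{2\Gamma^4}\le\delta .
\end{equation}

\emph{Arbitrary step size.} Put
\[
\nu=h/160,\qquad \omega=\ln(1+2h\Gamma).
\]
Since $\lambda\le5$, we always have $\eta\le2h$. So \eqref{eq:rec} implies
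\begin{equation}\label{eq:grow}
u_r^+\le e^{\omega}u_r\quad\text{if }u_r\le\delta .
\end{equation}
If $u_{r-1}\le\delta$, then also $u_R\le\delta$, and $\eta\ge h/80$ by Lemma~\ref{lem:stall}. Since $2\Gamma\delta=\frac12$, the factor in \eqref{eq:rec} is at most $1-\eta/2$. Hence
\begin{equation}\label{eq:decay}
u_r^+\le e^{-\nu}u_r\quad\text{if }u_{r-1}\le\delta .
\end{equation}

Let $T_r=\frac12(1+\nu/\omega)^{r-1}$. We prove by induction on $r$ that $u_r^t\le\delta$ for all integers $0\le t\le T_r$. For $r=1$ this is \eqref{eq:u0}. For $r\ge2$, let $j=\lfloor T_{r-1}\rfloor+1$. By the induction hypothesis, \eqref{eq:decay} applies in the iterations $0,\dots,j-1$. Thus $u_r^t\le\delta e^{-\nu t}$ for $t\le j$. For $j\le t\le T_r$, induction on $t$ with \eqref{eq:grow} gives
\[
u_r^t\le\delta\,e^{-\nu j+\omega(t-j)}\le\delta\,e^{-\nu T_{r-1}+\omega(T_r-T_{r-1})}=\delta .
\]

It remains to estimate $T_R$. Concavity of the logarithm gives $\omega\ge h\ln(1+2\Gamma)\ge h$. Hence $\nu/\omega\le1$ and $\ln(1+\nu/\omega)\ge\nu/(2\omega)$. As $R-1\ge L/4$ and $2\Gamma\le34L$, the number $T_R$ is at least the right-hand side of \eqref{eq:exp}.

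\emph{Plain IRLS.} For $h=1$ we have $\eta=1$. Put $z_r=-\log_\Gamma(2u_r)$, with infinite values allowed. Then $z_1\le\dots\le z_R$, and \eqref{eq:rec} becomes
\begin{equation}\label{eq:z}
z_r^+\ge z_r-1+\max\{0,z_{r-1}\}\quad\text{if }z_r\ge0 .
\end{equation}
Moreover, $z_1^0\ge4$ by \eqref{eq:u0}, and $z_R\ge2$ implies $u_R\le\delta$. Define
\[
n_r=2^{2^{r-1}+1},\qquad t_1=0,\qquad t_{r+1}=t_r+n_r-2 ,
\]
so that $n_1=4$ and $n_{r+1}=n_r^2/2$.

We claim that $z_r^{t_r}\ge n_r$ for $1\le r\le R$. This is true for $r=1$. If it holds for some $r$, then \eqref{eq:z} gives
\begin{equation}\label{eq:zr}
z_r^{t_r+j}\ge n_r-j\ge2\qquad\text{for }0\le j\le n_r-2 .
\end{equation}
If $r<R$, then $z_{r+1}\ge z_r\ge0$ during these iterations. Applying \eqref{eq:z} to $z_{r+1}$, we obtain
\begin{align*}
z_{r+1}^{t_{r+1}}&\ge n_r+\sum_{j=0}^{n_r-3}(n_r-j-1)\\
&=\frac{n_r(n_r+1)}2-1\ge n_{r+1},
\end{align*}
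which proves the claim.

For $r=1,\dots,R$, the time intervals in \eqref{eq:zr} together cover $0\le t\le t_{R+1}$. Hence $z_R^t\ge2$ throughout this range. Finally, $t_{R+1}\ge n_R-2\ge2^{2^{R-1}}$, which gives \eqref{eq:dexp}.
\end{IEEEproof}

We remark that a varying step size does not help as long as it is bounded from below. Suppose that $h_t\in[h,1]$ is chosen by an arbitrary rule. Then \eqref{eq:decay} is unchanged, and \eqref{eq:grow} holds with $\omega=\ln\Gamma$. The same induction gives \eqref{eq:exp} with $\ln\Gamma$ in place of $\ln(1+34hL)$.

\section{Relation to Existing Algorithms}\label{sec:related}

\subsection{Damped IRLS and Physarum Dynamics}

The closest earlier result is the convergence theorem of \cite{sv} for real basis pursuit. It assumes that $\mb s^0\ge\mb 1$, that $\mb s^0$ dominates a feasible point, that $\epsilon<1/2$, and that $h\le\epsilon/(40K^2\Delta^2)$. Its conclusion is that $\sigma_t\le(1+\epsilon)F^\star$ after
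\[
O\Big(\frac{\ln(\sigma_0/F^\star)+\ln F^\star}{h\epsilon^2}\Big)
\]
iterations. At the largest permitted step size, this is of order $K^2\Delta^2\epsilon^{-3}$ times a logarithm. Theorem~\ref{th:upper} replaces $K^2\Delta^2$ by $L$ and extends the result to MMVs.

For shortest paths with integer lengths at most $\ell_{\max}$, the bound of \cite{becchetti} is of order $K\ell_{\max}\epsilon^{-3}$ times a logarithm. Theorem~\ref{th:upper} replaces $K\ell_{\max}$ by the number of edges of a shortest path.

The instances of Corollary~\ref{cor:nsp} have $\Delta=1$ and meet the assumptions of \cite{sv} on the initialization. If the bound of \cite{sv} held for some constant $h$, they would be solved to constant accuracy in $O(\log K)$ iterations. In fact they need $\exp(\Omega(K^{1/12}/\log K))$ iterations.

\subsection{Smoothed and Modified IRLS}

Under the NSP of order $L$ with constant below $1/2$, the smoothed method of \cite{kms} reduces the $\ell_1$ distance to an $L$-sparse solution by a factor $\epsilon$ within $O(K\log(1/\epsilon))$ iterations. This applies to the instances of Corollary~\ref{cor:nsp}, on which plain IRLS needs $2^{2^{\Omega(K^{1/12})}}$ iterations. Smoothing is thus essential for the rate in \cite{kms}, even in exact arithmetic.

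The method of Ene and Vladu \cite{ene} needs $O(K^{1/3}\epsilon^{-2/3}\log(1/\epsilon)+\epsilon^{-2}\log K)$ iterations, also independently of the conditioning. It uses a different weight update. Theorem~\ref{th:upper} is not meant to improve on such methods, but to describe the iteration \eqref{eq:iter} itself.

\subsection{Other Multiplicative Iterations}

For $h=1$ and real data with $N=1$, the normalized weights $\mb s^t/\sigma_t$ follow the multiplicative algorithm with exponent $1/2$ for $c$-optimal design \cite{yu}. The design points are the columns of $\mb A$, and $\mb c=\mb y$. The criterion value is $\phi_t\sigma_t$, and its infimum is $(F^\star)^2$ \cite{elfving}. By Lemma~\ref{lem:compact}(b) and Theorem~\ref{th:lower}, the efficiency of the computed design can stay below $1/4$ for a doubly exponential number of iterations.

The same weights arise in Lawson's algorithm \cite{lawson,rice} for minimizing $\|\mb A^\tT\mb z\|_\infty$ subject to $\mb y^\tT\mb z=1$. Its weighted error $(\phi_t\sigma_t)^{-1/2}$ stays below half of the minimax value $1/F^\star$ for equally long. This complements the asymptotic linear rate proved in \cite{cline}.

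Chains of stages in which each delay amplifies the next have been used before, for gradient descent near saddle points \cite{du} and for softmax policy gradient methods \cite{li}. Theorem~\ref{th:lower} produces this effect inside a shortest path problem.

\section{Conclusion}\label{sec:concl}

We have studied damped and plain IRLS on the row-norm variables of the compact $\ell_{2,1}$ formulation. For constant accuracy, a step size of order $1/L$ gives a polynomial iteration bound for every dictionary. A step size that is larger by more than a factor $\log L\log\log L$ does not. In particular, no constant step size is sufficient, and plain IRLS can take doubly exponential time on instances with the null space property.

Some questions are not answered here. We have not closed the logarithmic gap between the two regimes, and we do not know whether the dependence of the step size on $\epsilon$ is optimal. We give no upper bound for $h=1$, so our lower bound neither proves nor contradicts the conjecture in \cite{sv} that plain IRLS eventually converges from almost every start. Finally, the constants in \eqref{eq:par} were chosen for a short proof, and the resulting instances are too large for numerical experiments.

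\appendix[Proof of Corollary \ref{cor:nsp}]

Replace every spoke of $\mathcal I_L$ by a path of $\kappa$ edges of length one. The resulting graph is simple and planar, and it has $K=L+2m\kappa(L-1)=O(L^{12})$ edges. Its dictionary is the incidence matrix without the row of $v_L$, which is totally unimodular. The minimizer is still the flow along the rim, and $F^\star$ is unchanged.

Every feasible flow is constant along each subdivided spoke. If the edges of such a path have a common weight $w$, they act as one edge of conductance $w/\kappa$, and they again have a common weight after the update. By induction, the run from $\mb s^0=\mb 1$ coincides with the run on $\mathcal I_L$ from $\mb w^0=\mb 1$. Costs and the condition $|\bar{\mb x}|\le\mb s^t$ correspond as well. Hence the conclusions of Theorem~\ref{th:lower} carry over.

It remains to verify the NSP. Since the rim is a path, every cycle contains a whole spoke and at least one further edge. It therefore has at least $4L+1$ edges. If $|\mathcal S|\le L$, the signed incidence vector $\mb z$ of a cycle satisfies
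\[
\|\mb z_{\mathcal S}\|_1\le\frac{L}{3L+1}\,\|\mb z_{\mathcal S^c}\|_1 .
\]
Every element of $\ker\mb A$ is a circulation. By flow decomposition, it is a nonnegative combination of such cycle vectors, each of which agrees with it in sign on every edge of the cycle. Both sides of the inequality are additive under this decomposition. The NSP thus holds with constant $L/(3L+1)<1/3$. \hfill$\blacksquare$

\end{document}
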